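\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}}
\def\K{\mathbb{K}} \def\T{\mathbb{T}} \def\dd{\mathfrak{d}} \def\cV{\mathcal{V}}
\def\cT{\mathcal{T}} \def\cH{\mathcal{H}} \def\sv{{\rm sv}} \def\a{\alpha}
\def\op{{\rm(op)}} \def\cl{{\rm(cl)}}
\DeclareMathOperator{\Res}{Res}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Genus-one string integrals and the single-valued projection]{Genus-one string integrals with any number of points and the single-valued projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

\noindent We give a closed formula, in terms of $(n+2)$-point genus-zero integrals, for the behaviour at the cusp of the $n$-point genus-one open and closed string integrals with any ordering of the points and with Kronecker--Eisenstein insertions of any order. We deduce the conjecture of Gerken, Kleinschmidt, Mafra, Schlotterer and Verbeek that the open and closed Laurent polynomials are related by Brown's single-valued projection. We then extend this relation to all powers of $q$ and to non-planar open strings.

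\section{Introduction}

\noindent For $\tau$ in the upper half-plane, $q=e^{2\pi i\tau}$ and $z=u\tau+v$ with $u,v\in\R$, put
\begin{gather*}
F(z,\eta)=\frac{\theta_1'(0)\,\theta_1(z+\eta)}{\theta_1(z)\,\theta_1(\eta)}\,,\qquad \Omega(z,\eta)=e^{2\pi iu\eta}F(z,\eta)\,,\\
G(z)=-\log\Big|\frac{\theta_1(z)}{\eta_{\rm D}(\tau)}\Big|^2+2\pi u^2\Im\tau\,,
\end{gather*}
where $\theta_1$ is the odd Jacobi theta function and $\eta_{\rm D}$ is Dedekind's function. The function $G$ is the closed string propagator. For $\tau\in i\R^+$, the open string propagator $P(z)$ is $\frac12G(z)$ minus its average over $u\in\R/\Z$.

Fix $n\ge2$, independent Mandelstam variables $s_{ij}=s_{ji}$, and a tree $\cT$ on the vertices $1,\dots,n$ with oriented edges $\a=(i,j)$. Put $z_1=0$ and $z_\a=z_j-z_i$. We study the open string integral (with $\tau\in i\R^+$ and $z_j=u_j\tau$)
\begin{equation}\label{B}
B=\tau^{n-1}\int_{0<u_2<\dots<u_n<1}\ \prod_{i<j}e^{s_{ij}P(z_j-z_i)}\prod_{\a\in\cT}\Omega(z_\a,\tau\eta_\a)\prod_{j=2}^ndu_j
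\end{equation}
and the closed string integral
\begin{equation}\label{J}
J=(\tau-\bar\tau)^{n-1}\int_{(\C/(\Z\tau+\Z))^{n-1}}\overline{\cV}\,\prod_{i<j}e^{s_{ij}G(z_j-z_i)}\prod_{\a\in\cT}\Omega\big(z_\a,(\tau-\bar\tau)\eta_\a\big)\prod_{j=2}^ndu_j\,dv_j\,.
\end{equation}
In the second integral the ordering of the points is recorded by the elliptic function
\[
\cV=\sum_{w=0}^{n-2}\frac{\cV_w}{(2\pi i)^w\,(n-1-w)!}\,,\qquad\text{where}\quad\prod_{j\in\Z/n\Z}F(z_j-z_{j+1},\eta)=\sum_{w\ge0}\cV_w\,\eta^{w-n}.
\]
Other orderings are obtained by relabelling. When $\cT$ is a chain, $B$ and $J$ are, up to a linear change of the $\eta_\a$, the generating series introduced by Gerken, Kleinschmidt, Mafra, Schlotterer and Verbeek~\cite{GKMSV}.

We always expand first in the $\eta_\a$. The resulting integrals converge for $\Re s_{ij}<0$ and continue meromorphically, in general with poles at $s=0$. By a \emph{coefficient} of $B$ or $J$ we mean a Taylor coefficient in $s$ of one of these integrals, after multiplication by a product $\dd(s)$ of rational linear forms that clears the poles. None of our statements depends on the choice of $\dd$. We write $L=-\log q$ for open strings and $L=-\log|q|^2$ for closed strings.

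Brown's single-valued projection~\cite{Br} is defined on motivic multiple zeta values. Accordingly, $\sv(a)=a'$ will mean that some motivic multiple zeta value has period $a$ and single-valued image $a'$. The pairs $(a,a')$ with this property form a $\Q$-algebra $\cH$, which contains $(\zeta(2),0)$. Under the period conjecture $\cH$ is the graph of a map, but we will not assume this. The notation is extended coefficientwise, with $L$ left unchanged.

Zagier and Zerbini~\cite{ZZ} treated the case $n=2$ at the leading order in $\eta$. They expressed the Laurent polynomials in $L$ that describe $B$ and $J$ at the cusp through the Veneziano and Virasoro functions. It follows that the closed string polynomials contain only odd zeta values (see also~\cite{DG,VZ}) and are the single-valued projections of the open string ones. This was the two-vertex case of a conjecture of Broedel, Schlotterer and Zerbini~\cite{BSZ} on graph functions, for which further evidence is given in~\cite{Ze}. Graph functions only see the leading order in $\eta$, summed over all orderings, and there both $\cV$ and the poles in $s$ disappear. The much stronger conjecture that the Laurent polynomials of the full series $B$ and $J$ are related by $\sv$ was made in~\cite[\S3]{GKMSV}, and is the basis of the elliptic single-valued map proposed there. That paper gives explicit formulas for $n=2$ and observes that genus-zero integrals with at most $n+2$ points govern the general case. For A-cycle integrals a degeneration to $(n+2)$-point disk integrals was found in~\cite{MS}.

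Our first result is an explicit formula for every $n$. Take variables $y_j$, $t_j$, $\sigma_j$ indexed by $j\in\Z/n\Z$, and for $i\ne j$ set
\[
\xi_{ij}=y_i\,y_{i+1}\cdots y_{j-1}\,,\qquad t_{ij}=t_i+t_{i+1}+\dots+t_{j-1}\,,
\]
going around the cycle from $i$ to $j$. With $c(w)=w/(1-w)$, define
\begin{align*}
R&=\prod_{\a=(i,j)\in\cT}\Big(\frac1{1-e^{-L\eta_\a}}+c(\xi_{ij})-e^{L\eta_\a}c(\xi_{ji})\Big)\,,\\
\mathcal G(t)&=\exp\bigg(\sum_{i<j}s_{ij}\Big(\frac L{12}-\frac{t_{ij}\,t_{ji}}{2L}\Big)-\sum_{\a=(i,j)\in\cT}\eta_\a t_{ij}\bigg)\,.
\end{align*}
For $k\in\Z/n\Z$ consider the meromorphic continuations of
\begin{align*}
Z_k^\op&=\int_{(0,1)^{n-1}}\Big[R\prod_{i\ne j}(1-\xi_{ij})^{-s_{ij}}\Big]_{y_k=0}\ \prod_{i\ne k}y_i^{\sigma_i-\sigma_k}\,\frac{dy_i}{y_i}\,,\\
Z_k^\cl&=\int_{\C^{n-1}}\Big[R\prod_{i\ne j}|1-\xi_{ij}|^{-2s_{ij}}\Big]_{y_k=0}\ \prod_{i\ne k}\frac{|y_i|^{2(\sigma_i-\sigma_k)}}{1-\bar y_i}\,\frac{d^2y_i}{\pi|y_i|^2}\,,
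\end{align*}
where $d^2y$ is Lebesgue measure. These are $(n+2)$-point disk and sphere integrals, written in cubical coordinates.

\begin{thmA}
Up to exponentially small terms as $L\to+\infty$, the coefficients of $B$ and $J$ are the Laurent polynomials in $L$ generated by
\begin{align*}
b(L)&=e^{-\frac{2\zeta(2)}L\sum_{i<j}s_{ij}}\;\mathcal G(-\partial_\sigma)\sum_{k=1}^ne^{-\sigma_kL}Z_k^\op\,\Big|_{\sigma=0}\,,\\
d(L)&=\mathcal G(-\partial_\sigma)\sum_{k=1}^ne^{-\sigma_kL}Z_k^\cl\,\Big|_{\sigma=0}\,.
\end{align*}
Here $\mathcal G$ and $R$ are expanded formally in $s$ and $\eta$, and the poles at $\sigma_i=\sigma_k$ cancel in the sums.
\end{thmA}

Our main result is the following. Its case $m=0$ is the conjecture of~\cite{GKMSV}.

\begin{thmB}
For every $n$ and $\cT$ there are asymptotic expansions
\[
B\sim\sum_{m\ge0}b^{(m)}(L)\,q^m,\qquad J\sim\sum_{m,m'\ge0}d^{(m,m')}(L)\,q^m\bar q^{\,m'}
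\]
in which every coefficient of $b^{(m)}$ and $d^{(m,m')}$ is a Laurent polynomial in $L$, and
\[
\sv\big(b^{(m)}\big)=d^{(m,0)}\qquad\text{for all }m\ge0.
\]
\end{thmB}

The open strings need not lie on a single boundary. Split the points into two sets, with $1$ in the first, and choose a cyclic order on each. Put $z_j=u_j\tau$ on the first set and $z_j=u_j\tau+\frac12$ on the second. Let $B^{\rm np}$ be the integral~\eqref{B} taken over those $u\in(\R/\Z)^{n-1}$ that respect the two cyclic orders.

\begin{thmC}
The integral $B^{\rm np}$ has an expansion of the same kind as $B$, and its single-valued projection is the $\bar q^{\,0}$-part of $\sum_\gamma J_\gamma$. Here $\gamma$ runs over the cyclic orders of all $n$ points that induce the two given ones, and $J_\gamma$ is the integral~\eqref{J} for the ordering $\gamma$.
\end{thmC}

A statement of this kind was proposed for graph functions in~\cite{BSZ} and anticipated in general in the introduction of~\cite{GKMSV}. We make no claim about the terms $d^{(m,m')}$ with $m'>0$ beyond their existence.

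The starting point, in Section~\ref{S2}, is that $\cV$ is the average over $q^\Z$ of a single Parke--Taylor factor. This unfolds $J$ to an integral over $(\C^*)^{n-1}$ which has the same shape as $B$. In Section~\ref{S3} we find the asymptotics of both integrals by one argument, which also handles the poles in $s$. In Section~\ref{S4} we combine the result with the genus-zero theorem of Brown and Dupont~\cite{BD} and with the differential equations in $\tau$ discovered in~\cite{MS,GKS}.

\section{Genus-one integrals in multiplicative coordinates}\label{S2}

\subsection{Propagators and kernels}

We treat open and closed strings together, using the following dictionary.
\[
\begin{array}{c|ccccc}
&\K&\lambda(w)&d^\times w&g&\varpi\\ \hline
\text{open}&\R^+&\log|w|&dw/w&G/2&\tau\\
\text{closed}&\C^*&\log|w|^2&d^2w/(\pi|w|^2)&G&\tau-\bar\tau
\end{array}
\]
In both cases $L=-\lambda(q)=-2\pi i\varpi$. Put
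\[
\kappa(z,\eta)=\varpi\,\Omega(z,\varpi\eta)=\sum_{a\ge0}\kappa_a(z)\,\eta^{a-1}.
\]
Let $x_j=e^{2\pi iz_j}$, $x_{n+1}=q$, $y_j=x_{j+1}/x_j$ and $t_j=-\lambda(y_j)$. Then $y$ lies in
\[
\T_q=\{y\in\K^n\mid y_1\cdots y_n=q\},
\]
which carries the measure $d^\times y=\prod_{i\ne k}d^\times y_i$, independent of $k$. On $\T_q$ we have $\xi_{ij}\xi_{ji}=q$ and $t_{ij}+t_{ji}=L$, and $\xi_{ij}\equiv e^{2\pi i(z_j-z_i)}$ modulo $q^\Z$.

Recall Kronecker's series
\[
F(z,\eta)=-2\pi i\,\Phi(e^{2\pi iz},e^{2\pi i\eta})\,,\qquad\Phi(x,w)=\sum_{k\in\Z}\frac{w^k}{1-q^kx}\quad(|q|<|w|<1).
\]
Together with the product formula for $\theta_1$ it gives, for $z=z_j-z_i$,
\begin{align}
g(z)&=\frac L{12}-\frac{t_{ij}\,t_{ji}}{2L}-\sum_{k\ge0}\Big(\lambda(1-q^k\xi_{ij})+\lambda(1-q^k\xi_{ji})\Big)\,,\label{g}\\
\kappa(z,\eta)&=Le^{-\eta t_{ij}}\bigg(\frac1{1-e^{-L\eta}}+\sum_{k\ge0}\Big(e^{-kL\eta}c(q^k\xi_{ij})-e^{(k+1)L\eta}c(q^k\xi_{ji})\Big)\bigg)\,.\label{kappa}
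\end{align}
Both expressions are invariant under $(\xi_{ij},\xi_{ji})\mapsto(q\xi_{ij},\xi_{ji}/q)$. Averaging~\eqref{g} over $u$ shows that $P=g-2\zeta(2)/L$ on the line $v=0$.

\subsection{Unfolding the closed string integral}

\begin{lemma}\label{unfold}
We have
\[
\cV=\sum_{\substack{k\in\Z^n\\k_1+\dots+k_n=0}}\frac{1-q}{(1-q^{k_1}y_1)\cdots(1-q^{k_n}y_n)}\,.
\]
Moreover, the functions $\cV$ attached to the $(n-1)!$ orderings add up to $1$.
\end{lemma}

\begin{proof}
The right-hand side is $(1-q)C$, where $C$ is the constant term of $\Pi(w)=\prod_j\Phi(y_j,w)$ on the annulus $|q|<|w|<1$. The function $\Pi$ is meromorphic on $\C^*$ with poles only in $q^\Z$. Since $\Phi(y,qw)=y^{-1}\Phi(y,w)$, we have $\Pi(w)=q\,\Pi(qw)$. The constant term on $1<|w|<|q|^{-1}$ is therefore $qC$, and $(1-q)C=-\Res_{w=1}\Pi(w)\,dw/w$.

Now $y_n=q\,e^{2\pi i(z_1-z_n)}$, $\Phi(qy,w)=w^{-1}\Phi(y,w)$ and $F(-z,-\eta)=-F(z,\eta)$. Substituting $w=e^{-2\pi i\eta}$ we get
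\[
(1-q)C=(2\pi i)^{1-n}\Res_{\eta=0}\ e^{2\pi i\eta}\prod_jF(z_j-z_{j+1},\eta)\,d\eta=\sum_{w=0}^{n-1}\frac{\cV_w}{(2\pi i)^w(n-1-w)!}\,.
\]
The last term vanishes, because $\cV_{n-1}$ is the only residue of an elliptic function of $\eta$.

For the second statement, write the term $k=0$ as
\[
\frac{(x_1-x_{n+1})\,x_2\cdots x_n}{\prod_{j=1}^n(x_j-x_{j+1})}\,.
\]
Inserting a new point $x$ between $x_j$ and $x_{j+1}$ multiplies this by $\frac x{x-x_{j+1}}-\frac x{x-x_j}$, and the sum of these factors over $j$ is $\frac x{x-q}-\frac x{x-1}$. By induction the sum over all orderings is $\prod_{j=2}^n\big(\frac{x_j}{x_j-q}-\frac{x_j}{x_j-1}\big)$. The sum of each factor over the orbit $q^\Z x_j$ telescopes to $1$.
\end{proof}

Define
\[
K=K_0=\prod_j\mathbf 1_{y_j<1}\quad\text{(open)},\qquad K=(1-\bar q)K_0\,,\quad K_0=\prod_j\frac1{1-\bar y_j}\quad\text{(closed)},
\]
and in both cases
\begin{equation}\label{W}
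W=L^{1-n}\int_{\T_q}K\,\prod_{i<j}e^{s_{ij}g(z_j-z_i)}\prod_{\a\in\cT}\kappa(z_\a,\eta_\a)\;d^\times y\,.
\end{equation}
The measures in~\eqref{B} and~\eqref{J} both equal $L^{1-n}d^\times y$. Hence, using Lemma~\ref{unfold} in the closed case,
\begin{equation}\label{BW}
B=e^{-\frac{2\zeta(2)}L\sum_{i<j}s_{ij}}\,W^\op,\qquad J=W^\cl.
\end{equation}
The absolute convergence of~\eqref{W} for $\Re s_{ij}<0$ follows from the estimates below.

\subsection{Local estimates and the poles in $s$}\label{boxes}

From now on $L$ is large. Choose $\varphi\in C_c^\infty(\R)$ with $\sum_{m\in\Z}\varphi(t-m)=1$. Products of translates of $\varphi$ in the variables $t_1,\dots,t_{n-1}$ form a partition of unity on $\T_q$. We call their supports \emph{boxes}. For a non-empty set $A\subset\Z/n\Z$ we define boxes in the same way on $\K^{A^c}$, the space with coordinates $y_j$ $(j\notin A)$ on which $y_j=0$ for $j\in A$. The function
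\[
H=\prod_j\max(1,|y_j|)
\]
varies by a bounded factor on each box and satisfies $|\xi_{ij}|\le H$. There are $O((L+h)^{n-1})$ boxes in $\T_q$ with $H\le e^h$.

We say that an integrand is $O(M)$ on a box if the following holds. Multiply it by the cutoff function of the box and by a smooth function $\psi$, integrate, continue in $s$, and multiply by $\dd(s)$. Then the result is holomorphic and $O(M\|\psi\|_{C^r})$ on a small polydisc around $s=0$. Derivatives are taken with respect to the $t_j$ and $\arg y_j$. The order $r$, the polydisc and the implied constant must not depend on the box or on $q$.

Call $w=q^k\xi_{ij}$ $(k\ge0)$ \emph{singular} on a box if $|\lambda(w)|\le1$ somewhere in it. Since $L$ is large, each unordered pair $\{i,j\}$ gives at most one singular $w$. Around a cycle of such pairs the product of the $w^{\pm1}$ is a power of $q$ with bounded logarithm, so it equals $1$. (On $\K^{A^c}$ the $w$ are already ratios of $n$ points, and there is nothing to check.) We can therefore rescale the points by constants, so that they range over a fixed compact subset of $\K$ and each singular $w$ is the ratio of two of them.

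It follows that a product of \emph{singular factors}
\[
e^{-s_{ij}\lambda(1-w)},\qquad(1-w)^{-1},\qquad(1-\bar w)^{-1},\qquad\mathbf 1_{w<1}
\]
is, in these coordinates, one of finitely many fixed expressions. We now use the theorem of Atiyah~\cite{At}: a product of complex powers of non-negative real-analytic functions, restricted to a set given by analytic inequalities, continues to a meromorphic family of distributions whose poles lie on rational hyperplanes. For a suitable $\dd$, it shows that \emph{every product of singular factors is $O(1)$}.

In our integrals the pairs carrying a factor $(1-w)^{-1}$ form a forest, and so do those carrying $(1-\bar w)^{-1}$. The $w$ along a forest are independent coordinates, so the inequality $2|ab|\le|a|^2+|b|^2$ shows that the integral over a box converges absolutely for $\Re s_{ij}<0$. All rearrangements below are made in this region and then continued.

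The remaining factors are smooth. If $w$ is not singular, then
\begin{equation}\label{smooth}
\begin{gathered}
c(w)=O(\min(1,|w|)),\qquad(1-\bar w)^{-1}=O(\min(1,|w|^{-1})),\\
e^{-s\lambda(1-w)}=O\big(\max(1,|w|)^{2|s|}\big),
\end{gathered}
\end{equation}
and for $|w|<1$ the last two functions are $1+O(|w|)$. The same bounds hold for all derivatives.

\section{Laurent polynomials and genus-zero integrals}\label{S3}

\subsection{Asymptotics of a model integral}

Fix an oriented forest $\mathcal F$ on $\{1,\dots,n\}$ and let
\begin{equation}\label{Theta}
\Theta(y)=K_0\prod_{i\ne j}e^{-s_{ij}\lambda(1-\xi_{ij})}\prod_{(i,j)\in\mathcal F}c(\xi_{ij})\,.
\end{equation}
Write $\Theta_A$ for the result of setting $y_j=0$ for all $j\in A$, and $H_A$ for the same specialization of $H$.

\begin{lemma}\label{decay}
On the boxes of $\T_q$, and on those of $\K^{A_0^c}$ for $\emptyset\ne A_0\subset A$, we have
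\[
\Theta_A=O(H_A^{-3/4}),\qquad\Theta_A-\Theta_{A\cup\{j\}}=O\big(|y_j|^{1/4}H_A^{-1/2}\big)\quad(j\notin A,\ |y_j|\le1).
\]
\end{lemma}

\begin{proof}
The factor $K_0$ contributes $O(H_A^{-1})$. By~\eqref{smooth}, the other non-singular factors contribute $O(H_A^{1/4})$ if $s$ is small. This proves the first bound.

Every $\xi$ in $\Theta_A$ that contains $y_j$ satisfies $|\xi|\le|y_j|H_A$. If $|y_j|H_A$ is less than a suitable constant, none of them is singular, and~\eqref{smooth} bounds the difference by $O(|y_j|H_A\cdot H_A^{-3/4})$. Otherwise we apply the first bound to each term. In both cases we get $O\big((|y_j|H_A)^{1/4}H_A^{-3/4}\big)$.
\end{proof}

For $\Re s_{ij}<0$ and $\Re(\sigma_i-\sigma_k)>0$ $(i\ne k)$, with all variables small, the lemma shows that
\[
Z_k[\Theta]=\int_{\K^{n-1}}\Theta_{\{k\}}\prod_{i\ne k}e^{-(\sigma_i-\sigma_k)t_i}\,d^\times y_i
\]
converges. The proof of the next proposition also continues it to a neighbourhood of the origin.

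\begin{prop}\label{model}
The function $\dd(s)\sum_ke^{-\sigma_kL}Z_k[\Theta]$ is holomorphic on a polydisc around $(\sigma,s)=0$ that is independent of $L$. Uniformly on this polydisc, and for some $\epsilon>0$,
\[
\dd(s)\int_{\T_q}e^{-\sum_j\sigma_jt_j}\,\Theta\;d^\times y=\dd(s)\sum_{k=1}^ne^{-\sigma_kL}Z_k[\Theta]+O(e^{-\epsilon L})\,.
\]
\end{prop}

\begin{proof}
Let $\chi$ be a smooth function on $\R$, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. The operators $S_jf=\chi(t_j)\,f|_{y_j=0}$ commute. Expanding $1=\prod_j\big(S_j+(1-S_j)\big)$ gives
\begin{equation}\label{incl}
\Theta=\sum_A\Theta^A\prod_{j\in A}\chi(t_j)\,,\qquad\text{where}\quad\Theta^A=\prod_{j\notin A}(1-S_j)\,\Theta_A\,.
\end{equation}
The function $\Theta^A$ depends only on the $y_j$ with $j\notin A$. We claim that, for some $\epsilon_0>0$,
\begin{equation}\label{expdecay}
\Theta^A=O\Big(\exp\Big(-\epsilon_0\sum_{j\notin A}|t_j|\Big)\Big)
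\end{equation}
on the boxes of $\K^{A^c}$, or on those of $\T_q$ if $A=\emptyset$.

Indeed, $\Theta^A$ is a signed sum of terms $\Theta_{A'}\prod_{j\in A'\setminus A}\chi(t_j)$ with $A'\supset A$. On the support of such a term $H_{A'}=H_A$, so $\Theta^A=O(H_A^{-3/4})$. This controls the negative $t_j$. If the largest $t_j$ exceeds $1$ on the box, we pair the terms $A'$ and $A'\cup\{j\}$, and Lemma~\ref{decay} gives $O(|y_j|^{1/4}H_A^{-1/2})$. This proves~\eqref{expdecay}.

On $\T_q$ we have $\sum|t_j|\ge L$, so the term $A=\emptyset$ of~\eqref{incl} contributes $O(e^{-\epsilon L})$ when $\sigma$ is small. For $A\ne\emptyset$ we integrate first over the $y_j$ with $j\in A$. The contribution of $A$ becomes
\begin{equation}\label{termA}
\int_{\K^{A^c}}\Theta^A\;C_A\Big(L-\sum_{j\notin A}t_j\Big)\prod_{j\notin A}e^{-\sigma_jt_j}\,d^\times y_j\,,
\end{equation}
where $C_A$ is the convolution of the functions $\chi(t)e^{-\sigma_jt}$, $j\in A$. Each of these is the convolution of $\mathbf 1_{t>0}\,e^{-\sigma_jt}$ with the function $\chi'(t)e^{-\sigma_jt}$, which is supported in $[0,1]$. Hence for $x\ge n$ the value $C_A(x)$ equals
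\[
C_A^\infty(x)=\sum_{k\in A}e^{-\sigma_kx}\prod_{i\in A\setminus\{k\}}\widehat\chi(\sigma_i-\sigma_k)\,,\qquad\widehat\chi(p)=\frac1p\int\chi'(t)\,e^{-pt}dt\,.
\]
Up to sign this is a divided difference of an entire function, so it is entire in $\sigma$. Both $C_A$ and $C_A^\infty$ are $O\big((1+|x|)^ne^{|x|\max|\sigma_j|}\big)$, and so are their derivatives in $x$. In~\eqref{termA} they can differ only where $\sum_{j\notin A}t_j\ge L-n$. By~\eqref{expdecay} we may therefore replace $C_A$ by $C_A^\infty$ with an error $O(e^{-\epsilon L})$, and $\dd(s)$ times the new integral is holomorphic on a fixed polydisc.

After this replacement, the sum over $A$ is $\sum_ke^{-\sigma_kL}$ times
\[
\sum_{A\ni k}\ \prod_{i\in A\setminus\{k\}}\widehat\chi(\sigma_i-\sigma_k)\int_{\K^{A^c}}\Theta^A\prod_{j\notin A}e^{-(\sigma_j-\sigma_k)t_j}\,d^\times y_j\,.
\]
For $\Re p>0$ we have $\widehat\chi(p)=\int\chi(t)e^{-pt}dt$. The analogue of~\eqref{incl} for $\Theta_{\{k\}}$ then shows that the last expression equals $Z_k[\Theta]$ wherever $Z_k[\Theta]$ converges. It is thus the meromorphic continuation of $Z_k[\Theta]$.
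\end{proof}

\subsection{Proof of Theorem A}

Fix a monomial in the $\eta_\a$, and let $I$ be its coefficient in the integrand of~\eqref{W}. Let $I_0$ be obtained from $I$ by replacing $K$ by $K_0$ and dropping all terms with $k\ge1$ from~\eqref{g} and~\eqref{kappa}. Including the prefactor $L^{1-n}$, the function $I_0$ is the coefficient of our monomial in
\begin{equation}\label{I0}
\mathcal G(t)\;R\;K_0\prod_{i\ne j}e^{-s_{ij}\lambda(1-\xi_{ij})}.
\end{equation}
We compare $I$ and $I_0$ box by box. The letter $C$ denotes constants independent of the box and of $q$.

On any box we can use periodicity to evaluate~\eqref{g} and~\eqref{kappa} at representatives with $-C\le t_{ij}\le L+C$. By Section~\ref{boxes} this gives $I=O(L^Ce^{C|s|L}H^{-1})$. For small $s$, the boxes with $H\ge e^{L/4}$ therefore contribute $O(e^{-L/8})$ to the integral of $I$.

There are $O(L^{n-1})$ other boxes. On them $t_j=O(L)$, and $|q^k\xi_{ij}|=O(e^{-kL/4})$ for $k\ge1$. Hence $I-I_0=O(L^Ce^{C|s|L-L/4})$ there, and this too contributes $O(e^{-L/8})$. By Cauchy's inequalities the same bounds hold for the Taylor coefficients in $s$.

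Now expand $\mathcal G$ in $s$ and multiply out $R$. To any fixed order, \eqref{I0} becomes a finite sum of functions~\eqref{Theta} multiplied by polynomials in $s$, $t$ and $L^{\pm1}$. By Lemma~\ref{decay}, the boxes with $H\ge e^{L/4}$ contribute an exponentially small amount to their integrals, so these boxes can be put back. Thus, up to exponentially small terms, each coefficient of $W$ is the corresponding coefficient of the integral of~\eqref{I0} over $\T_q$, with $\mathcal G$ expanded formally.

A polynomial in $t$ is inserted into the integral of Proposition~\ref{model} by applying that polynomial in $-\partial_\sigma$ and setting $\sigma=0$. The error term stays exponentially small, again by Cauchy's inequalities. The integrals $Z_k[\Theta]$ coming from the terms of $R$ add up to $Z_k^\op$ or $Z_k^\cl$, and the Taylor coefficients of $\dd(s)\sum_ke^{-\sigma_kL}Z_k[\Theta]$ are polynomials in $L$. Together with~\eqref{BW} this proves the theorem.\qed

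\smallskip
In the open case we may multiply the integrand by a polynomial in the $t_j/L$. The same proof applies, with $\mathcal G$ multiplied by this polynomial.

\section{The single-valued projection}\label{S4}

\subsection{The Laurent polynomials}\label{laurent}

We use the genus-zero theorem of Brown and Dupont~\cite[Theorem 1.1]{BD} (see also~\cite{SS}). In the cubical coordinates $y_1,\dots,y_{n-1}$ on $\mathfrak M_{0,n+2}$ it reads as follows.

\smallskip
\emph{Let $\rho\prod dy_i/y_i$ be a logarithmic form on $\mathfrak M_{0,n+2}$ defined over $\Q$. Multiply the two integrals
\begin{gather*}
\int_{(0,1)^{n-1}}\rho\prod_{i<j}(1-\xi_{ij})^{-s_{ij}}\prod_iy_i^{\sigma_i}\frac{dy_i}{y_i}\,,\\
\int_{\C^{n-1}}\rho\prod_{i<j}|1-\xi_{ij}|^{-2s_{ij}}\prod_i\frac{|y_i|^{2\sigma_i}}{1-\bar y_i}\,\frac{d^2y_i}{\pi|y_i|^2}
\end{gather*}
by $\prod_i\sigma_i\prod_S\big(\sum_{i<j\in S}s_{ij}\big)$, where $S$ runs over the intervals of $\{1,\dots,n\}$ with at least two elements. Then both become holomorphic at the origin, and each pair of corresponding Taylor coefficients lies in $\cH$.}
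\smallskip

After a cyclic relabelling, the integrals $Z_k[\Theta]$ are of this type. The function $\rho$ is either zero or a product of factors $c(\xi_{ij})$ along a forest. The ratios along a spanning tree containing this forest are unimodular monomial coordinates. So $\rho\prod dy_i/y_i$ is, up to sign, a product of forms $d\log(1-\xi_{ij})$ and $d\log\xi_{ij}$, and it is logarithmic.

Let $\Delta=\prod_{i<k}(\sigma_i-\sigma_k)$, and enlarge $\dd$ if necessary. The open and closed versions of $\Delta\,\dd\sum_ke^{-\sigma_kL}Z_k[\Theta]$ then form a power series in $(\sigma,s)$ with coefficients in $\cH[L]$. By Proposition~\ref{model}, both versions are divisible by $\Delta$. On polynomials of a fixed degree, multiplication by $\Delta$ has a left inverse defined over $\Q$, so the quotient also has coefficients in $\cH[L]$. (The same remark shows that the choice of $\dd$ is immaterial.)

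Finally, $\mathcal G$ and $R$ have coefficients in $\Q[L^{\pm1}]$, and $\sv(\zeta(2))=0$. Theorem~A therefore gives
\begin{equation}\label{m0}
\sv\big(b(L)\big)=d(L)\,,
\end{equation}
which is the conjecture of~\cite{GKMSV}.

\subsection{Higher powers of $q$}

\begin{prop}\label{exist}
Every coefficient of $W$ has an asymptotic expansion in $q^m$ (open case) or $q^m\bar q^{\,m'}$ (closed case), with $m,m'\ge0$, whose terms are Laurent polynomials in $L$. It may be differentiated termwise. In the open case this remains true if the integrand is multiplied by a polynomial in the $t_j/L$.
\end{prop}

\begin{proof}
In the open case the integration is over $0<y_j<1$. We first bring the closed case into a similar form, starting from~\eqref{J}.

Let $\beta$ be a smooth non-negative function on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\beta(y)=\prod_j\beta(|y_j|)$. Each ordering of the points has its own coordinates $y$. Let $\Sigma$ be the sum of $\beta(y)$ over all orderings and all translations of $x_2,\dots,x_n$ by powers of $q$. Every configuration on the torus has a representative with all $|y_j|\le1$ for some ordering, so $\Sigma\ge1$. Thus $J$ is a sum, over the orderings, of integrals over $\T_q$ with weight $\overline\cV\,\beta/\Sigma$.

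Fix one ordering and work on the support of its function $\beta(y)$, with $q$ small. There only finitely many terms of $\Sigma$ are non-zero. Each is a product of factors $\beta(|w|^{\pm1})$ with $w$ a monomial in $y$, so $\beta/\Sigma$ extends smoothly across the hyperplanes $y_j=0$. By Lemma~\ref{unfold}, $\cV$ is a holomorphic function of $y$ divided by a product of factors $1-\xi_{ij}$. The terms with $k\ge1$ in~\eqref{g} and~\eqref{kappa} add up to smooth functions of $y$ times polynomials in $t$.

In both cases we are now integrating over a compact part of $\R^n$ or $\C^n$. Take a point of it with $q=0$, and let $A\ne\emptyset$ be the set of coordinates that vanish there. Near this point, the factors $1-\xi_{ij}$ that can vanish involve only the $y_j$ with $j\notin A$. We apply a partition of unity, and Atiyah's theorem in these variables. A coefficient of $W$ becomes a finite sum of terms of the following kind: a power of $L$ times a fixed compactly supported distribution in $(y_j)_{j\notin A}$, applied to a function
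\[
\int_{\prod_{j\in A}y_j=q'}\psi(y)\,p(t)\,d^\times y\,,\qquad q'=q\Big/\prod_{j\notin A}y_j\,.
\]
Here $\psi$ is smooth with compact support and $p$ is a polynomial.

Such fibre integrals have termwise differentiable expansions in $q'^{\,m}\bar q'^{\,m'}\log^k|q'|$ (without $\bar q'$ in the real case), depending smoothly on parameters. This is a standard consequence of Mellin inversion~\cite[Chapter I]{Ig}: the Mellin transform in $q'$ is the transform of $\psi p$ with the same character in each variable, so it decays rapidly and has poles only at the characters $q'^{\,-m}\bar q'^{\,-m'}$. Applying the distribution completes the proof.
\end{proof}

Let $W_{\cT,a}$ be the coefficient of $\prod_\a\eta_\a^{a_\a-1}$ in $W$, and let $\delta=(2\pi i)^{-1}\partial_\tau$. Then $\delta q=q$, $\delta\bar q=0$ and $\delta L=-1$. For chains, the following differential equation is due to Mafra and Schlotterer~\cite{MS} in the open case and to Gerken, Kleinschmidt and Schlotterer~\cite{GKS} in the closed case; the two were matched in~\cite{GKMSV}. We include a short proof for arbitrary trees.

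\begin{prop}\label{ode}
The open and closed string integrals satisfy one and the same system
\[
\delta W_{\cT,a}=\sum_{i<j}s_{ij}\sum_{\cT',a'}r^{ij}_{\cT,a;\cT',a'}\,W_{\cT',a'}\,,
\]
in which the sums are finite and the coefficients $r$ lie in $\Q[[q]][L^{\pm1}]$.
\end{prop}

\begin{proof}
We use the integrals~\eqref{B} and~\eqref{J}, with $g$ as the propagator. We let $\delta$ act at fixed $u,v$ and put $\partial=\varpi\,\partial_z$. Termwise differentiation of~\eqref{g} and~\eqref{kappa} gives
\[
\partial g=-\kappa_1\,,\qquad L^2\delta g=-\kappa_2\,,\qquad L^2\delta\kappa=\partial\,\partial_\eta\kappa\,.
\]
Away from its poles, $\overline\cV$ is killed by $\delta$ and by the holomorphic derivatives in the $z_j$. By analytic continuation we may assume that all $\Re s_{ij}$ are very negative. We can then differentiate under the integral sign and integrate by parts in the independent variables $z_\a$, with no boundary terms.

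Write $\kappa_\cT=\prod_\a\kappa(z_\a,\eta_\a)$. We find that $L^2\delta W$ is the sum over $i<j$ of $s_{ij}$ times the integral in which $\kappa_\cT$ is replaced by
\begin{equation}\label{repl}
\big(\kappa_1(z)\,D-\kappa_2(z)\big)\,\kappa_\cT\,,\qquad z=z_j-z_i=\sum_\a\varepsilon_\a z_\a\,,\quad D=\sum_\a\varepsilon_\a\partial_{\eta_\a}\,.
\end{equation}
Since $\kappa(-z,-\eta)=-\kappa(z,\eta)$, we may reorient the edges so that $\varepsilon_\a\in\{0,1\}$.

Let $\tilde\wp(\xi)=\varpi^2\wp(\varpi\xi)$, where $\wp$ is the Weierstrass function of the lattice $\Z\tau+\Z$. The function
\[
\xi\;\longmapsto\;\tilde\wp(\xi)\,\kappa(z,-\xi)\prod_\a\kappa(z_\a,\eta_\a+\varepsilon_\a\xi)
\]
is elliptic, because $z=\sum\varepsilon_\a z_\a$. Its residue at $\xi=0$ is~\eqref{repl} minus $\frac12D^2\kappa_\cT$. Its residues add up to zero, so~\eqref{repl} equals
\[
\tfrac12D^2\kappa_\cT-\sum_{\a:\ \varepsilon_\a=1}\tilde\wp(\eta_\a)\,\kappa(z,\eta_\a)\prod_{\a'\ne\a}\kappa(z_{\a'},\eta_{\a'}-\varepsilon_{\a'}\eta_\a)\,.
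\]
Each product here belongs to a tree, obtained by exchanging $\a$ for $(i,j)$. The Laurent coefficients of $\tilde\wp$ lie in $\Q[[q]][L]$ and are the same in both cases.

Finally, take the part of this identity that is homogeneous of a given degree in $\eta$. The part of~\eqref{repl} of that degree involves finitely many monomials. Its coefficients are therefore fixed rational combinations of its values at finitely many generic rational points $\eta$. This gives the system.
\end{proof}

\begin{proof}[Proof of Theorem B]
The expansions exist by Proposition~\ref{exist}. By~\eqref{BW} it is enough to prove the relation for $W^\op$ and $W^\cl$. For $m=0$ it is~\eqref{m0}. For $m\ge1$ we use induction on the degree in $s$, for all $\cT$ and $a$ at once.

Let $f$ be the pair formed by a Taylor coefficient of $\dd W_{\cT,a}^\op$ and the same coefficient of $\dd W_{\cT,a}^\cl$. Let $f^{(m)}$ be the pair of Laurent polynomials that multiply $q^m$ and $q^m\bar q^{\,0}$ in their expansions. Proposition~\ref{ode} gives
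\[
\Big(m-\frac d{dL}\Big)f^{(m)}=h\,,
\]
where $h$ is a $\Q[L^{\pm1}]$-linear combination of such pairs of lower degree in $s$. (In degree zero, $h=0$.) By induction $h\in\cH[L^{\pm1}]$.

The operator $m-d/dL$ is invertible on Laurent series in $1/L$, so $f^{(m)}=\sum_{k\ge0}m^{-k-1}(d/dL)^kh$. Each power of $L$ occurs in only finitely many terms of this sum. Hence $f^{(m)}\in\cH[L^{\pm1}]$.
\end{proof}

\subsection{Non-planar integrals}

\begin{proof}[Proof of Theorem C]
Orient every pair and every edge that joins the two boundaries from the first to the second, and call these \emph{mixed}. On the strip $0<\Im t<2\pi$ define, with principal logarithms,
\begin{multline*}
p(t)=\frac L{12}-\frac{t(L-t)}{2L}-\frac{2\zeta(2)}L-i\pi\Big(\frac tL-\frac12\Big)\\
-\sum_{k\ge0}\Big(\log(1-q^ke^{-t})+\log(1-q^{k+1}e^t)\Big).
\end{multline*}
On this strip $\log(1-e^t)-\log(1-e^{-t})=t-i\pi$, so $p$ has period $L$. For $0<u<1$ we have
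\[
p(Lu+i0)=P(u\tau)-i\pi\big(u-\tfrac12\big)\,,
\]
so $p$ has average zero on every horizontal line. The function $p(Lu+i\pi)$ differs from $g(u\tau+\frac12)$ by a constant, and therefore equals $P(u\tau+\frac12)$.

In the same way, \eqref{kappa} with $t_{ij}=t$ and $\xi_{ij}=e^{-t}$ is a meromorphic function of $t$ with period $L$. It equals $\kappa(u\tau,\eta)$ at $t=Lu$ and $e^{-i\pi\eta}\kappa(u\tau+\frac12,\eta)$ at $t=Lu+i\pi$.

Use these two functions for the mixed pairs and edges, at the arguments $t=L(u_j-u_i)+\omega$ with $0<\Im\omega<2\pi$. The resulting integral is holomorphic in $\omega$. It is invariant under real translations of $\omega$, because the domain is invariant under rotations of the second boundary. So it is constant. We compare $\omega=i\pi$ with $\omega\to i0$, using dominated convergence for very negative $\Re s_{ij}$. This shows that $B^{\rm np}$ is the sum over $\gamma$ of the planar integrals $B_\gamma$, with their integrands multiplied by
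\[
\exp\bigg(i\pi\sum_{\a\text{ mixed}}\eta_\a-i\pi\sum_{(i,j)\text{ mixed}}s_{ij}\Big(\frac{t_{ij}}L-\frac12\Big)\bigg),
\]
where $t_{ij}$ refers to the ordering $\gamma$.

We expand this exponential. Proposition~\ref{exist} shows that $B^{\rm np}$ has an expansion in $q$ of the required kind. Its coefficients are real, so only even powers of $i\pi$ survive. By the remark after the proof of Theorem~A and by Section~\ref{laurent}, the Laurent polynomials of all the integrals that occur have multiple zeta values as coefficients. Since $(\pi^2,0)\in\cH$, the theorem follows for the term $q^0$.

On both lines $v=0$ and $v=\frac12$, the propagators $P$ and $g$ differ by a rational multiple of $\zeta(2)/L$. With $g$ as the propagator, the proof of Proposition~\ref{ode} applies to the non-planar integral without change. That integral therefore satisfies the same system as $\sum_\gamma J_\gamma$, and the induction in the proof of Theorem~B gives all higher powers of $q$.
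\end{proof}

\subsection{Graph functions and the KLT formula}

Take the coefficient of $\prod\eta_\a^{-1}$ and sum over all orderings. By Lemma~\ref{unfold} the factor $\overline\cV$ disappears, and the Taylor coefficients in $s$ are the holomorphic and modular graph functions of the graphs with $n$ vertices. Theorems~B and~C thus contain the planar and non-planar conjectures of~\cite{BSZ} on their Laurent polynomials.

For $n=2$ the genus-zero integrals at this order are beta integrals. With $s=s_{12}$ and $\sigma=\sigma_1-\sigma_2$, Theorem~A gives the generating series of the two-point polynomials $d_\ell$ in the form
\[
\sum_{\ell\ge0}d_\ell\,\frac{s^\ell}{\ell!}=\exp\Big(\frac{sL}{12}+\frac s2\,\partial_\sigma+\frac s{2L}\,\partial_\sigma^2\Big)\,\frac{U(\sigma)-e^{-\sigma L}\,U(-\sigma)}{\sigma L}\,\bigg|_{\sigma=0},
\]
where
\[
U(\sigma)=\frac{\Gamma(1+\sigma)\,\Gamma(1-s)\,\Gamma(1+s-\sigma)}{\Gamma(1-\sigma)\,\Gamma(1+s)\,\Gamma(1-s+\sigma)}
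\]
is the Virasoro function. For example, $U=1+2\zeta(3)(\sigma s^2-\sigma^2s)+\cdots$ gives $d_2=L^2/720+4\zeta(3)/L$. This agrees with~\cite{ZZ}, where the variable is $Y=L/2$.

For every $n$, the formula of Kawai, Lewellen and Tye~\cite{KLT} writes each $Z_k^\cl$ as a bilinear expression in $(n+2)$-point disk integrals. Substituting it in Theorem~A gives a double-copy formula for $d(L)$, in the spirit of the two-point formulas of~\cite{ZZ}.

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

\bibitem{BSZ} J.~Broedel, O.~Schlotterer and F.~Zerbini, \emph{From elliptic multiple zeta values to modular graph functions: open and closed strings at one loop}, JHEP \textbf{01} (2019), 155.

\bibitem{Br} F.~Brown, \emph{Single-valued motivic periods and multiple zeta values}, Forum Math. Sigma \textbf{2} (2014), e25.

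\bibitem{BD} F.~Brown and C.~Dupont, \emph{Single-valued integration and superstring amplitudes in genus zero}, Commun. Math. Phys. \textbf{382} (2021), 815--874.

\bibitem{DG} E.~D'Hoker and M.~B. Green, \emph{Absence of irreducible multiple zeta-values in melon modular graph functions}, arXiv:1904.06603.

\bibitem{GKMSV} J.~E. Gerken, A.~Kleinschmidt, C.~R. Mafra, O.~Schlotterer and B.~Verbeek, \emph{Towards closed strings as single-valued open strings at genus one}, J. Phys. A \textbf{55} (2022), 025401.

\bibitem{GKS} J.~E. Gerken, A.~Kleinschmidt and O.~Schlotterer, \emph{All-order differential equations for one-loop closed-string integrals and modular graph forms}, JHEP \textbf{01} (2020), 064.

\bibitem{Ig} J.~Igusa, \emph{Lectures on forms of higher degree}, Tata Institute of Fundamental Research, 1978.

\bibitem{KLT} H.~Kawai, D.~C. Lewellen and S.-H.~H. Tye, \emph{A relation between tree amplitudes of closed and open strings}, Nucl. Phys. B \textbf{269} (1986), 1--23.

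\bibitem{MS} C.~R. Mafra and O.~Schlotterer, \emph{One-loop open-string integrals from differential equations: all-order $\alpha'$-expansions at $n$ points}, arXiv:1908.10830.

\bibitem{SS} O.~Schlotterer and O.~Schnetz, \emph{Closed strings as single-valued open strings: a genus-zero derivation}, J. Phys. A \textbf{52} (2019), 045401.

\bibitem{VZ} P.~Vanhove and F.~Zerbini, \emph{Building blocks of closed and open string amplitudes}, arXiv:2007.08981.

\bibitem{ZZ} D.~Zagier and F.~Zerbini, \emph{Genus-zero and genus-one string amplitudes and special multiple zeta values}, arXiv:1906.12339.

\bibitem{Ze} F.~Zerbini, \emph{Modular and holomorphic graph functions from superstring amplitudes}, arXiv:1807.04506.

\end{thebibliography}

\end{document}
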